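# Largest Loops in a Random Walk: Sharper Bounds and a Smooth Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limiting distribution $z(\ell)$ of the relative length of the largest loop in a one-dimensional random walk, or equivalently of the largest neutral segment of a randomly charged polymer. Ertaş and Kantor confined the exponent $B$ of its essential singularity at $\ell=0$ to $1.04\lesssim B\lesssim3.455$. We prove that $1.597\le B\le2.302$. We also obtain an expansion of $z$ at $\ell=0$ to all exponential orders, which can be differentiated any number of times. Finally, we settle the disputed question of finite-order singularities at $\ell=1/k$: the distribution is analytic between these points and infinitely differentiable at $1/3,1/4,\dots$.

## I. INTRODUCTION

In the necklace picture of a polyampholyte, nearly neutral stretches of the chain collapse into beads joined by charged strings. This picture led Kantor and Ertaş to ask for the size of the largest neutral segment in a sequence of $N$ random charges $\pm1$ [1,2]. The partial sums $S_i$ of the charges form a random walk (RW), and a neutral segment is a loop of this walk. Let $Z_N(L)$ be the probability that every loop is shorter than $L$. The objects of interest are

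$$z(\ell)=\lim_{N\to\infty}Z_N(\lfloor\ell N\rfloor),\qquad p(\ell)=z'(\ell),\qquad 0<\ell<1 .$$

Wolfling and Kantor [3] gave evidence that this limit does not depend on the details of the steps.

The closest earlier work is Ref. [1], which obtained

$$0.06317\,e^{-3.455/\ell}<z(\ell)<4\sqrt2\,e^{-1.03972/\ell}.$$

Its simulations suggest $z(\ell)\simeq Ce^{-B/\ell}$, with $C=4.57\pm0.01$ and $B=1.73\pm0.02$. Known estimates for the Slepian process [4,5] imply the better one-sided bound $B\ge1.336$, as explained in Sec. V.

The shape of $z$ away from the origin has been disputed. In random cutting and related processes, the distribution of the largest piece has a singularity of finite order at every $\ell=1/k$ [6,7]. Frachebourg, Ispolatov and Krapivsky [7] proposed the same behavior for loops. Ertaş and Kantor found no sign of it at $\ell=1/3$, but could not exclude weak singularities [1]. They did report a discontinuity of $p'$ at $\ell=1/2$ [2].

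We prove the following three statements.

**(A) Bounds.** There is a constant $C'$ such that, for $0<\ell<1$,

$$2e^{-2.302/\ell}\le z(\ell)\le C'e^{-1.597/\ell}. \tag{1}$$

**(B) Expansion.** There are complex numbers $B_j$, finitely many in each half-plane $\operatorname{Re}B_j\le K$, and polynomials $\Pi_j$, such that for all $K>0$ and $n\ge0$,

$$\frac{d^n}{d\ell^n}\Big[z(\ell)-\sum_{\operatorname{Re}B_j\le K}\Pi_j(1/\ell)\,e^{-B_j/\ell}\Big]=O(e^{-K/\ell}),\qquad \ell\to0. \tag{2}$$

Here $B_0=B$ is real, $\Pi_0=C$ is a positive constant, and $\operatorname{Re}B_j>B$ for $j\ne0$. In particular, for some $\gamma>0$,

$$p(\ell)=\frac{BC}{\ell^2}\,e^{-B/\ell}\big[1+O(e^{-\gamma/\ell})\big],\qquad 1.597\le B\le2.302 .$$

**(C) Regularity.** The function $z$ is real analytic on each interval $(\frac1{k+1},\frac1k)$, $k\ge1$. It is infinitely differentiable on all of $(0,\frac12)$, and twice continuously differentiable across $\ell=\frac12$.

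Thus no derivative of $p$ is singular at $1/3,1/4,\dots$. The estimates also show that $p'$ has no jump at $1/2$ in the continuum limit.

We work with a standard Brownian motion $W$ and set $T=1/\ell$. Define

$$\mathcal R_T=\{(s,u):0\le s,\ s+1\le u\le T\},\qquad G_T=\{W_u>W_s\text{ for all }(s,u)\in\mathcal R_T\},$$

and $F(T)=P(G_T)$. Then

$$z(\ell)=2F(1/\ell). \tag{3}$$

To see this, note that the pairs $(i,j)$ with $j-i\ge L$ are connected by unit moves, each of which changes $S_j-S_i$ by $\pm1$. The walk therefore has no loop of length $\ge L$ exactly when all these differences have the same strict sign. The limiting functional $\min_{\mathcal R_T}(W_u-W_s)$ is continuous. It has no atoms, because it is strictly increasing in $W_T$ when the bridge $W_t-tW_T/T$ is held fixed. Donsker's theorem now gives (3).

Section II proves (A), and Sec. III proves (2) for $n=0$. Section IV proves (C) and uses it to complete (B). Section V compares the results with related models.

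## II. UPPER AND LOWER BOUNDS

As in Ref. [1], the upper bound comes from a necessary condition for $G_T$ and the lower bound from a sufficient one. The conditions used here are imposed continuously along the walk, and not on independent segments.

### A. A necessary condition

On $G_n$, with $n\ge2$ an integer, the segments $X_i(t)=W_{i-1+t}$, $0\le t\le1$, do not intersect. This is the setting of Shepp's determinant [4]. We close the segments into a ring, where the determinant can be diagonalized.

Let $H_n$ be the event that

$$X_1<X_2<\dots<X_n<X_1+W_n\quad\text{on }[0,1],$$

and put $d_n=W_n-W_{n-1}$, which is positive on $H_n$. Consider the event that $d_n>1$ and $W_t+W_n-W_{n-1+t}>0$ for all $t\in[0,1]$. Its probability $c>0$ does not depend on $n$. Both this event and $G_n$ are increasing in the increments of $W$. They are therefore positively correlated, by Harris's inequality [8] applied on dyadic grids and passed to the limit. Together they imply $H_n$ and $W_n>1$, so

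$$E[d_n;\,H_n,\ W_n>1]\ge cF(n). \tag{4}$$

Now place $n$ independent Brownian particles at $0\le x_1<\dots<x_n<y$ on a circle of circumference $y$. Take the probability density that they avoid each other for unit time and that their lifts end at $x_2,\dots,x_n,x_1+y$. Let $a_n(y)$ be its integral over the $x_i$. Joining the paths end to end gives

$$a_n(y)\,dy=E[d_n;\,H_n,\ W_n\in dy]. \tag{5}$$

The factor $d_n$ is the length of the allowed range $0\le x_1<y-W_{n-1}$.

Following Liechty and Wang [9], introduce the twisted kernel

$$q_\alpha(x,x')=\sum_{m\in\mathbb Z}e^{im\alpha}\varphi(x'+my-x),$$

where $\varphi$ is the standard normal density. In the expansion of $\det[q_\alpha(x_i,x_j)]$, colliding paths cancel by the Karlin–McGregor exchange [10], which preserves the total winding $m$. Noncolliding paths of total winding $m$ are permuted by the $m$th power of an $n$-cycle. The coefficient of $e^{i\alpha}$, integrated over the ordered $x_i$, is thus $(-1)^{n-1}a_n(y)$.

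On $L^2[0,y]$, the eigenvalues of $q_\alpha$ are $e^{-\xi_j^2/2}$, with $\xi_j=(2\pi j+\alpha)/y$ and $j\in\mathbb Z$. Extracting the coefficient of $e^{i\alpha}$ from the Fredholm series of $\det(1-e^bq_\alpha)$ gives

$$\sum_{n\ge1}e^{bn}a_n(y)\le\max_\alpha\prod_j\big|1-e^{b-\xi_j^2/2}\big|\le\exp\Big[-\frac{y\,g(b)}{\sqrt{2\pi}}+o(y)\Big] \tag{6}$$

as $y\to\infty$, where

$$g(b)=-\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}\ln\big|1-e^{b-\xi^2/2}\big|\,d\xi .$$

The last step in (6) is a Riemann-sum estimate, uniform in $\alpha$. One first truncates the logarithm from below, which can only increase the product, and removes the truncation after letting $y\to\infty$.

If $g(b)>0$, we may integrate (6) over $y>1$. Equations (4) and (5) then give $\sum_n e^{bn}F(n)<\infty$.

It remains to evaluate $g$. For $b<0$, expanding the logarithm gives $g(b)=\mathrm{Li}_{3/2}(e^b)$. Continuation through the upper half-plane gives $g(b)=\operatorname{Re}\mathrm{Li}_{3/2}(e^b)$ for $b>0$. The standard expansion [11]

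$$\mathrm{Li}_{3/2}(e^b)=-2\sqrt{-\pi b}+\sum_{n\ge0}\zeta(\tfrac32-n)\frac{b^n}{n!},\qquad |b|<2\pi,$$

has a purely imaginary first term when $b>0$. At $b=1.597$ the terms $n=0,\dots,5$ of the sum are

$$2.61238-2.33219-0.26510-0.01730+0.00231+0.00038=0.00048,$$

with a total rounding error below $5\times10^{-5}$. For $n\ge6$, the functional equation gives

$$\frac{|\zeta(\frac32-n)|}{n!}=\frac{2\sqrt\pi\,\zeta(n-\frac12)\,\Gamma(n-\frac12)}{(2\pi)^n\,n!}\le\frac{0.27}{(2\pi)^n},$$

so the remaining terms contribute less than $10^{-4}$. Hence $g(1.597)>0$. Since $F$ is nonincreasing, the upper bound in (1) follows.

### B. A sufficient condition

Fix $v>0$ and let

$$Y_t=\max_{s\le t}(W_s-vs)-(W_t-vt).$$

If $Y_t<v$ throughout $[0,T]$, then $W_u-W_s>v(u-s-1)$ for all $s\le u\le T$, and so $G_T$ occurs. This is a version of the leaky-bucket criterion of queueing theory [12].

The process $Y$ is a Brownian motion with drift $v$, reflected at $0$. Its exit problem is classical [13], and we need only the ground state. Choose $\theta\in(\pi/2,\pi)$, set $v^2=-\theta\cot\theta$, and define

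$$f(y)=e^{-vy}\sin[\theta(1-y/v)],\qquad 0\le y\le v .$$

Then $f'(0)=0$, $f(v)=0$ and $0\le f\le f(0)$. Moreover,

$$\tfrac12f''+vf'=-\lambda f,\qquad \lambda=\tfrac12\Big(v^2+\frac{\theta^2}{v^2}\Big)=-\frac{\theta}{\sin2\theta}.$$

Thus $e^{\lambda t}f(Y_t)$, stopped at the first time $\tau$ when $Y=v$, is a martingale. Therefore

$$f(0)=e^{\lambda T}E[f(Y_T);\tau>T]\le e^{\lambda T}f(0)F(T).$$

For $\theta=9/4$ we have $\sin2\theta=-0.97753\ldots$ and $\lambda<2.302$. This proves the lower bound in (1).

## III. THE LIMIT $\ell\to0$

We next use a positive transfer operator, a familiar tool in persistence problems [14]. Here it acts on pieces of the path.

Every time difference of at least $1$ is a sum of differences in $[1,2]$. It is therefore enough to check $G_T$ in windows of length $2$. Let

$$\omega_t(s)=W_{t+s}-W_t,\qquad 0\le s\le2 .$$

This is a stationary Markov process whose one-time law is the Wiener measure $\nu$. Let $\Omega$ be the open set of paths on $[0,2]$ that satisfy $G_2$. On $L^2(\Omega,\nu)$ define

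$$Q_tf(\omega)=E[f(\omega_t);\ \omega_s\in\Omega\text{ for all }s\le t\mid\omega_0=\omega].$$

By stationarity, these operators form a contraction semigroup. It is strongly continuous, since $\Omega$ is open and $\omega_t$ is continuous in $t$. For $T\ge2$,

$$F(T)=\langle1,Q_{T-2}1\rangle. \tag{7}$$

The increments of $W$ on $[0,2]$, $[2,4]$ and $[4,6]$ are independent. Hence $Q_4$ has the kernel

$$Q_4(\omega,\omega')=\nu\{\chi:\text{ the concatenation of }\omega,\chi,\omega'\text{ satisfies }G_6\}.$$

This kernel is bounded, so $Q_4$ is compact.

The kernel is also strictly positive. The set of admissible $\chi$ is open, and we claim that it contains $\chi(s)=as$ for large $a$. Consider $s\le2<u$ with $u-s\in[1,2]$, so that

$$W_u-W_s=a(u-2)+\omega(2)-\omega(s).$$

For some $\delta>0$ we have $\omega(2)>\omega(s)$ whenever $s\le1+\delta$. If instead $s>1+\delta$, then $u-2>\delta$, and $a\delta>2\max|\omega|$ suffices. The junction at time $4$ is treated symmetrically, and all other pairs cause no difficulty. This proves the claim, and nonempty open sets have positive Wiener measure.

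We now apply two standard theorems.

1. *Jentzsch's theorem* [15]. The spectral radius of a compact operator with a strictly positive kernel is a positive, algebraically simple eigenvalue. It has positive right and left eigenfunctions $\psi$ and $\psi^*$, and every other eigenvalue has smaller modulus.

2. *Expansion of eventually compact semigroups* [16, Sec. V.3]. The generator of a strongly continuous, eventually compact semigroup has finitely many spectral values in each right half-plane, and all are eigenvalues of finite algebraic multiplicity. The semigroup equals the sum of the exponential-polynomial terms belonging to eigenvalues of real part $\ge-K$, plus a remainder of norm $O(e^{-Kt})$.

Since $Q_t$ commutes with $Q_4$ and preserves positivity, $Q_t\psi=e^{-Bt}\psi$ with $B$ real. Suppose that $-B_j$ is an eigenvalue of the generator with $\operatorname{Re}B_j\le B$. By the first theorem, applied to $Q_4$, its generalized eigenspace is spanned by $\psi$. So $B_j=B$, and this eigenvalue is simple.

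Inserting the second theorem into (7) gives (2) for $n=0$, with

$$C=2e^{2B}\,\frac{\langle1,\psi\rangle\langle\psi^*,1\rangle}{\langle\psi^*,\psi\rangle}>0 .$$

The bounds on $B$ follow from (1).

## IV. BEHAVIOR AT AND BETWEEN THE POINTS $\ell=1/k$

The argument has two ingredients. First, $F$ is analytic as long as the walk can be cut into pieces whose arrangement does not change with $T$. Second, the arrangement changes at $T=k$, but the change matters only on a very unlikely event.

### A. Analyticity in the length of a piece

Let $X_1,\dots,X_m$ be independent Brownian motions started at $0$, with running maxima $\overline X_i$ and running minima $\underline X_i$. For $i<m$ put

$$D_i(t)=\max_{s\le u\le t}[X_i(s)-X_{i+1}(u)] .$$

Let $\mu^m_t$ be the law of $U_t=(X,\overline X,\underline X,D)(t)$.

**Lemma.** *There is an absolute constant $r\in(0,\frac12)$ with the following property. For every $m\ge1$ and $t>0$, the map $t'\mapsto\mu^m_{t'}$ extends holomorphically, in total variation norm, to the disc $|t'-t|\le r^mt$. Its norm there is at most $2$.*

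*Proof.* The process $U$ is Markov on the closed cone

$$\mathcal S=\{\underline X_i\le X_i\le\overline X_i,\ D_i\ge\overline X_i-X_{i+1}\}.$$

It depends continuously on its initial state. Its displacement is bounded by a multiple of the largest displacement of the $X_i$. Its transition operators $P_t$ therefore form a strongly continuous contraction semigroup on $C_0(\mathcal S)$. Call the generator $\mathcal A$.

We first show that, for an absolute constant $c_0\in(0,1)$,

$$\|P_t-P_{2t}\|\le2-2c_0^m\qquad\text{for all }t>0. \tag{8}$$

By scaling we may take $t=2$. Start from any state. During $[0,1]$, require the displacement of each $X_i$ to stay within $1/4$ of a fixed polygonal path through the successive values $0,2,-2,0$. This has probability $c_1^m$ with $c_1>0$.

On this event, at time $1$, all the gaps

$$\overline X_i-X_i,\qquad X_i-\underline X_i,\qquad D_i-(\overline X_i-X_{i+1})$$

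are at least $3/2$. For the last gap, note that $\overline X_i$ does not change after the polygon reaches $-2$, while $X_{i+1}$ then rises by at least $3/2$. Consequently $\overline X$, $\underline X$ and $D$ remain frozen as long as every $X_i$ stays within $1$ of its position at time $1$.

Let $\pi_s$ be the density at time $s$ of Brownian motion started at $0$ and killed outside $(-1,1)$. Put $c_2=\int\min(\pi_1,\pi_3)>0$. The laws of $U_2$ and $U_4$ then share a component of mass $(c_1c_2)^m$, which proves (8).

We now follow the idea of Kato's criterion for holomorphic semigroups [17], keeping track of constants. By (8) and the identity $(1+P_t)(2-P_t)=2+P_t-P_{2t}$,

$$\|(1+P_t)^{-1}\|\le\tfrac32c_0^{-m}.$$

For real $\xi\neq0$ and $t=\pi/|\xi|$, we have

$$1+P_t=(i\xi-\mathcal A)\int_0^te^{-i\xi s}P_s\,ds .$$

Hence $\|(i\xi-\mathcal A)^{-1}\|\le\kappa/|\xi|$, with $\kappa=\frac{3\pi}2c_0^{-m}$.

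A Neumann series bounds the resolvent at $x+i\xi$ by $2\kappa/|\xi|$ when $|x|\le|\xi|/(2\kappa)$. Contractivity bounds it by $1/x$ when $x>0$. So $\mathcal A$ is sectorial [16, Sec. II.4], and

$$\mathcal AP_t=\frac1{2\pi i}\int\lambda e^{\lambda t}(\lambda-\mathcal A)^{-1}\,d\lambda$$

along the two rays $x=-|\xi|/(2\kappa)$. This gives $\|\mathcal AP_t\|\le2\kappa^2/t$, and therefore

$$\frac{\|\mathcal A^nP_t\|}{n!}\le\frac{\|\mathcal AP_{t/n}\|^n}{n!}\le\Big(\frac{2e\kappa^2}{t}\Big)^n .$$

The Taylor series of $P$ at $t$ thus converges, with norm at most $2$, on the disc of radius $t/(4e\kappa^2)$. Apply its adjoint to the point mass at the origin, and take $r=c_0^2/(9e\pi^2)$. ∎

### B. Between the integers

Cut $[0,T]$ into closed intervals, grouped into *families* of translates $I,I+1,\dots,I+m-1$. Suppose that we require $W_u>W_s$ on a union of sets of two kinds:

- *rectangles* $I\times J$, where the piece $I$ precedes the piece $J$;
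- *triangles* $\{(s,u)\in I\times(I+1):u\ge s+1\}$, where $I$ and $I+1$ belong to the same family.

The increments of $W$ on the pieces of one family define a vector $U$, and different families give independent vectors. A rectangle condition compares a maximum with a minimum. A triangle condition says that $W_{a+1}-W_a>D_i$, where $a$ is the left endpoint of $I$ and $i$ is its index in the family. All differences of $W$ between cut points are sums of the increments of the pieces. The probability of the conditions is therefore

$$(\mu^{m_1}_{t_1}\otimes\dots\otimes\mu^{m_q}_{t_q})(\mathcal K), \tag{9}$$

where $t_1,\dots,t_q$ are the lengths of the pieces in the $q$ families. The Borel set $\mathcal K$ depends only on the arrangement, and not on these lengths.

For $T=k+\epsilon$ with $0<\epsilon<1$, use the two families $[j,j+\epsilon]$ and $[j+\epsilon,j+1]$, as in Shepp's work [4]. The set $\mathcal R_T$ consists of their triangles and of the rectangles between pieces separated by at least two others. So $F(T)=(\mu^{k+1}_\epsilon\otimes\mu^k_{1-\epsilon})(\mathcal K)$.

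Put $\rho=r^{k+1}$. For noninteger $T>1$ with $|T-k|<1$, the lemma now shows that

$$F\text{ extends holomorphically, with }|F|\le4,\text{ to }\ |T'-T|\le\rho\operatorname{dist}(T,\mathbb Z). \tag{10}$$

This proves the analyticity asserted in (C).

### C. Near an integer

Fix $k\ge2$ and $0<\eta\le1/4$, and let $T=k+\epsilon$ with $|\epsilon|<\eta$. Divide $[0,T]$ into short windows $I_j$ and long stretches $J_j$:

$$I_j=[j-\eta,j+\eta]\cap[0,T]\quad(0\le j\le k),\qquad J_j=[j+\eta,j+1-\eta]\quad(0\le j<k).$$

The set $\mathcal R_T$ is the union of three kinds of sets:

- the triangles of the family $(J_j)$;
- the rectangles between intervals separated by at least two others;
- the $k$ *links* $\Delta_j=\mathcal R_T\cap(I_{j-1}\times I_j)$, $1\le j\le k$.

Let $H$ be the event that $W_u>W_s$ on the first two kinds. Let $V_j$ be the event that this inequality fails somewhere on $\Delta_j$. For $\sigma\subset\{1,\dots,k\}$, set $F_\sigma=P(H\setminus\bigcup_{j\in\sigma}V_j)$. Inclusion–exclusion gives

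$$\mathcal E:=P(H\cap V_1\cap\dots\cap V_k)=\sum_\sigma(-1)^{|\sigma|}F_\sigma .$$

The full set contributes $(-1)^kF(T)$. Hence

$$|F(k+\epsilon)-f_\eta(\epsilon)|=\mathcal E,\qquad f_\eta=-\sum_{\sigma\text{ proper}}(-1)^{k-|\sigma|}F_\sigma . \tag{11}$$

**The function $f_\eta$ is analytic through $\epsilon=0$.** Given a proper subset $\sigma$, choose $j_0\notin\sigma$. Cut $I_j$ at $j$ if $j<j_0$, and at $j+\epsilon$ if $j\ge j_0$. Together with $(J_j)$, this produces the following families, some of which may be empty.

| Pieces | Range | Length |
|---|---|---|
| $[j-\eta,\,j]$ | $1\le j<j_0$ | $\eta$ |
| $[j,\,j+\eta]$ | $0\le j<j_0$ | $\eta$ |
| $[j-\eta,\,j+\epsilon]$ | $j_0\le j\le k$ | $\eta+\epsilon$ |
| $[j+\epsilon,\,j+\eta]$ | $j_0\le j<k$ | $\eta-\epsilon$ |

Every link other than $\Delta_{j_0}$ joins two windows cut at the same relative position. It therefore splits into at most two triangles and one rectangle. The link $\Delta_{j_0}$ is absent from $F_\sigma$. Thus (9) applies with the same set $\mathcal K$ for both signs of $\epsilon$, and only two of its factors depend on $\epsilon$. By the lemma,

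$$f_\eta\text{ extends holomorphically to }|\epsilon|\le\rho\eta,\text{ with }|f_\eta|\le M:=2^{k+2}. \tag{12}$$

**The error $\mathcal E$ is small.** Let $w$ be the largest oscillation of $W$ in any window. By the reflection principle,

$$P(w>x)\le2(k+1)e^{-x^2/(16\eta)} .$$

On $V_j$ we have $\max_{I_j}W\le\max_{I_{j-1}}W+w$. If all links fail, it follows that

$$W_T-W_0\le(k+1)w. \tag{13}$$

Suppose first that $k\ge3$. The rectangles $I_0\times J_1$ and $J_1\times I_k$ force $W_0<W_t<W_T$ throughout $J_1$. By (13), the path is then trapped in a narrow strip for a time of at least $1/2$. The standard estimate $P(\max_{[0,t]}|W|<a)\le\frac4\pi e^{-\pi^2t/(8a^2)}$ gives

$$\mathcal E\le2(k+1)e^{-x^2/(16\eta)}+\frac4\pi\exp\Big[-\frac{\pi^2}{16(k+1)^2x^2}\Big].$$

Choosing $x^2=\pi\sqrt\eta/(k+1)$, we obtain

$$\mathcal E\le(2k+4)\exp\Big[-\frac{\pi}{16(k+1)\sqrt\eta}\Big],\qquad k\ge3. \tag{14}$$

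For $k=2$, the event $H$ gives $W<W_T$ on $J_0$ and $W>W_0$ on $J_1$. Suppose that $w\le x$ and that both links fail. By (13), the path $W_t-W_\eta$ stays below $4x$ on $J_0$. It also ends above $-2x$, because $W_{1-\eta}\ge W_{1+\eta}-x>W_0-x$. By the reflection principle, these two conditions have probability $O(x^3)$. The time-reversed argument gives an independent event of probability $O(x^3)$ on $J_1$. Taking $x=\eta^{0.45}$, we find

$$\mathcal E=O(\eta^{2.7}),\qquad k=2. \tag{15}$$

### D. Matching the derivatives

Suppose that $h$ is holomorphic and bounded by $2M$ on a disc of radius $R$ centered on the real axis, and that $|h|\le\delta\le2$ on the real diameter. Within distance $R/6$ of the center, the diameter has harmonic measure at least $1-\frac4\pi\arctan\frac16>\frac34$ in each half-disc. The two-constants theorem and Cauchy's inequality therefore give

$$|h^{(n)}|\le2M\,n!\,(12/R)^n\,\delta^{3/4} \tag{16}$$

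within distance $R/12$ of the center.

Let $\eta_i=2^{-i-2}$ for $i\ge0$, and write $f_i=f_{\eta_i}$. Let $\delta_i$ be the smaller of $1$ and the bound (14) or (15) at $\eta_i$. For $0<|\epsilon|\le\rho\eta_0/12$, choose $i$ with $\rho\eta_{i+1}/12<|\epsilon|\le\rho\eta_i/12$. Then

$$F(k+\epsilon)=f_0(\epsilon)+\sum_{l<i}(f_{l+1}-f_l)(\epsilon)+[F(k+\epsilon)-f_i(\epsilon)]. \tag{17}$$

Apply (16) to $f_{l+1}-f_l$ on the disc of radius $\rho\eta_{l+1}$ about $0$. Apply it to the last term on the disc of radius $\rho|\epsilon|$ about $\epsilon$. Equations (10)–(12) supply the hypotheses. Assigning the index $l=i$ to the last term, we find that the term of index $l$ has $n$th derivative at most

$$4M\,n!\,\Big(\frac{288}{\rho^2\eta_l}\Big)^n\delta_l^{3/4}. \tag{18}$$

These bounds are summable in $l$ for every $n$ when $k\ge3$, and for $n\le2$ when $k=2$. In these cases the last term of (17) contributes nothing as $\epsilon\to0$. Dominated convergence gives

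$$\lim_{\epsilon\to0^\pm}F^{(n)}(k+\epsilon)=f_0^{(n)}(0)+\sum_{l\ge0}(f_{l+1}-f_l)^{(n)}(0),$$

which is the same from both sides. For $n=0$ this limit equals $F(k)$, by (11). Thus $F$ is $C^\infty$ at every integer $k\ge3$ and $C^2$ at $k=2$. This completes the proof of (C).

The proof also controls the size of the derivatives. For $k\ge3$, insert (14) into (18) and use

$$e^{-a/\sqrt\eta}\le(2n+2)!\,a^{-2n-2}\eta^{n+1},\qquad a=\frac{3\pi}{64(k+1)} .$$

For $\rho\eta_0/12<|\epsilon|\le\frac12$, use (10) directly. Since $M$, $\rho^{-1}$ and $a^{-1}$ grow at most exponentially in $k$, there is an absolute constant $A$ such that

$$|F^{(n)}(T)|\le A^{(n+1)T}(n!)^3,\qquad T\ge\tfrac52,\ n\ge0. \tag{19}$$

In particular, $z$ is locally of Gevrey class $3$ on $(0,\frac12)$.

### E. Differentiating the expansion

Let

$$R_K(T)=2F(T)-\sum_{\operatorname{Re}B_j\le K}\Pi_j(T)e^{-B_jT},$$

and fix $K$ and $n$. For every $K'>K$, Sec. III gives $R_{K'}=O(e^{-K'T})$. Equation (19) gives $R_{K'}^{(n+1)}=O(A^{(n+2)T})$, with a growth rate that does not depend on $K'$.

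On each interval $[T,T+1]$, apply the Landau–Kolmogorov inequality

$$\|h^{(n)}\|_\infty\le c_n\Big(\|h\|_\infty+\|h\|_\infty^{1/(n+1)}\,\|h^{(n+1)}\|_\infty^{n/(n+1)}\Big).$$

For $K'$ large enough, it yields $R_{K'}^{(n)}=O(e^{-(K+1)T})$. The difference $R_K-R_{K'}$ is a finite sum of terms with $\operatorname{Re}B_j>K$. Hence $R_K^{(n)}=O(e^{-(K+\gamma)T})$ for some $\gamma>0$.

Passing from $T$ to $\ell=1/T$ introduces only powers of $T$, which the factor $e^{-\gamma T}$ absorbs. This proves (2) for all $n$.

## V. RELATED PROBLEMS

In the cutting models of Refs. [6,7], the singularity at $1/k$ comes from configurations in which $k$ nearly equal pieces exhaust the interval. Ertaş and Kantor observed that loops can overlap, so that no such sum rule applies [1]. Section IV shows that an analogous configuration is nevertheless present: a chain of $k$ loops of nearly maximal length that spans the walk. For $k\ge3$, such a chain traps part of the path in a thin strip. By (14), the probability of this is smaller than every power of $\eta$, so it leaves no trace in any derivative.

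For $k=2$ the cost of the chain is only a power of $\eta$. The estimate (15) excludes a jump in $p'$. It leaves room for a singularity in $p''$, which could resemble a kink at finite resolution.

If only loops of length exactly $1$ are forbidden, one obtains the persistence problem for the Slepian process $W_{t+1}-W_t$ [4]. Its decay rate, Shepp's constant, is a lower bound for $B$. Molchan [5] showed that this constant exceeds $1.336$, and Noonan and Zhigljavsky [18] estimated it numerically as $1.5972$. The argument of Sec. II A uses only this weaker condition, and its result agrees with their estimate. A substantially better lower bound on $B$ would therefore have to use loops of noninteger length.

## VI. CONCLUSION

The rigorous range for the exponent $B$ is now $[1.597,\,2.302]$, less than a third of the width of the range in Ref. [1]. It contains the simulated value $1.73$. The asymptotic form proposed there holds with an exponentially small relative error and can be differentiated to any order. The finite-order singularities predicted at $\ell=1/3,1/4,\dots$ do not exist.

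We have not determined $B$ exactly. Nor have we decided whether $z$, although infinitely differentiable at $1/k$ for $k\ge3$, fails to be analytic there.
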